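\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\p}{\partial}
\newcommand{\cA}{\mathcal{A}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator*{\Res}{Res}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Frobenius manifolds with non-discrete monodromy]{Frobenius manifolds with non-discrete monodromy and a conjecture of Dubrovin}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dubrovin conjectured in 1994 that a solution of the WDVV equations with good analytic properties has a discrete monodromy group. Semisimple counterexamples are constructed in every dimension $n\geq 3$, both among solutions which are holomorphic at the zero of the Euler field and among solutions which have the form of a convergent Gromov--Witten potential. For the second class we prove a realization theorem for monodromy groups in dimension three, and we find counterexamples all of whose coefficients are positive integers.
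\end{abstract}

\maketitle

\section*{Introduction}

\noindent In this paper we give counterexamples to a conjecture of Dubrovin on the monodromy of solutions of the WDVV equations. A solution $F$ in $n$ variables defines a Frobenius manifold. Outside its discriminant this manifold carries a second flat metric, and analytic continuation of the flat coordinates of that metric produces the monodromy group of $F$. In the introduction of \cite{Du1} Dubrovin conjectured that this group is discrete whenever $F$ has ``good analytic properties'', and he expected such solutions to be isolated among all solutions. He left the precise meaning of the phrase open, but he singled out two classes. One is modelled on Gromov--Witten potentials. The other consists of the solutions which are holomorphic at the zero of the Euler field \cite[Appendix A]{Du1}. We speak of quantum type and conformal type (definition \ref{D:good}).

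The conjecture holds for semisimple polynomial solutions with positive degrees, because these come from finite Coxeter groups by a theorem of Hertling \cite{He}. It is supported by the examples attached to extended affine Weyl groups \cite{DZ} and by the quantum cohomology of $\mathbb{P}^2$ \cite{Du2}, and it has remained a guide for the classification of solutions, see for instance \cite{Al}.

We show that it fails for both types and in every dimension $n\geq3$ (theorem \ref{T:main}). Our Frobenius manifolds are unfoldings of Hessenberg matrices, obtained from the construction theorem of Hertling and Manin \cite{HM} and its logarithmic version due to Reichelt \cite{Re}. That the WDVV equations can leave some initial coefficients free is not new, see \cite{KM}, \cite{DI}, \cite{Kr}. Our matrices have the shape of Golyshev's counting matrices, and the associated Fuchsian equations were studied in \cite{Go} and \cite{GS}. Golyshev selects the members with modular monodromy. We let two eigenvalues collide, which produces a rotation through a variable angle in the monodromy group.

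We give two refinements for solutions of quantum type in dimension three.

The first describes which groups occur. Local considerations show that the group is generated by three reflections such that minus their product is a nontrivial unipotent element. We prove that every such subgroup of $O_3(\C)$ is realized (theorem \ref{T:real}). The proof identifies the solutions with Lam\'e equations on a once-punctured torus. These are the equations of \cite{KRV}, and the statement we need is an analogue of the theorem of Gallo, Kapovich and Marden \cite{GKM} for closed surfaces. We prove it directly.

The second shows that the conjecture cannot be repaired by asking the coefficients to look like numbers of curves. We give an explicit counterexample with integral coefficients (proposition \ref{P:example}) and prove that there are counterexamples with positive integral coefficients (theorem \ref{T:pos}). Positivity comes from a branch point of the kind which governs the growth of the numbers of rational plane curves, see \cite{DI} and \cite{Zi}.

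We make no claim about entire solutions or about the Gromov--Witten potentials of actual manifolds. Dubrovin's later conjecture on exceptional collections is not affected.

\section{Unfoldings of Hessenberg matrices}

In this section we fix the two classes of solutions (definition \ref{D:good}) and attach solutions of both classes to a Hessenberg matrix (proposition \ref{P:family}). Their monodromy is that of an ordinary differential equation. We study this equation in lemmas \ref{L:local} and \ref{L:lame} and then prove the main theorem.

\subsection{Definitions}

\subsubsection{Solutions with good analytic properties}
Let $(M,\circ,e,E,\eta)$ be a Frobenius manifold of charge $d$ in the sense of \cite{Du1}, with flat coordinates $t_0,\dots,t_{n-1}$ and unit $e=\p_0$. Its potential $F$ satisfies $\eta(\p_i\circ\p_j,\p_l)=\p_i\p_j\p_lF$, and $EF=(3-d)F$ up to terms of degree at most two. We put
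\[
U=E\circ,\qquad \mu=\frac{2-d}{2}-\nabla E .
\]
The operator $U$ is self-adjoint and $\mu$ is skew-adjoint. We call $M$ semisimple if $U$ has simple spectrum at a general point. The multiplication does not depend on $t_0$, so we always take $M=\C\times B$, with $t_0$ the coordinate on the first factor.

\begin{definition}\label{D:good}
{\rm(a)} A solution is of conformal type if $F$ is holomorphic near $t=0$ and $E=\sum d_jt_j\p_j$ with rational $d_j$.

{\rm(b)} A solution is of quantum type if $d=n-1$,
\[
E=\p_1+\sum_j(1-j)t_j\p_j,\qquad
F=\frac16\sum_{i+j+l=n-1}t_it_jt_l+\sum_{k\geq1}e^{kt_1}F_k(t_2,\dots,t_{n-1}),
\]
the $F_k$ are polynomials, and the series converges when $e^{t_1},t_2,\dots,t_{n-1}$ are small. It is integral if all derivatives of order at least three of each $e^{kt_1}F_k$ are integers at $t=0$.
\end{definition}

Up to a constant factor, (b) is the form of the Gromov--Witten potential of a Fano manifold whose even cohomology is spanned by the powers of $c_1$.

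\subsubsection{The monodromy group}
We use the following facts from \cite[Appendices G and H]{Du1} and \cite[Lecture 5]{Du2}. The metric $\eta(U^{-1}\cdot,\cdot)$ is flat outside $\Sigma=\{\det U=0\}$. The \emph{monodromy group} $W(M)$ is the image of $\pi_1(M\setminus\Sigma)$ in the isometry group of $\C^n$, acting by continuation of flat coordinates. If $d\neq1$, the flat coordinates $p$ can be normalized by $Ep=\frac{1-d}{2}p$. Then $W(M)\subset O_n(\C)$, and it acts on the $\eta$-gradients $\xi$ of the flat coordinates in the same way. On a line $\lambda\mapsto t-\lambda e$ these gradients are the solutions of
\begin{equation}\label{E:second}
(U(t)-\lambda)\frac{d\xi}{d\lambda}=\Bigl(\mu+\frac12\Bigr)\xi .
\end{equation}

Discrete will mean discrete in $GL_n(\C)$. A group which is not discrete does not act properly discontinuously on any nonempty open subset of $\C^n$. Analytic continuation of $F$ can only enlarge $W(M)$.

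\subsection{The Frobenius manifolds of a Hessenberg matrix}

We need the construction theorem only over a one-dimensional base. There it reads as follows.

\begin{theorem}\label{T:unfold}
Let $V$ be a vector space of dimension at least two with a nondegenerate symmetric form $\eta$, a skew-adjoint operator $\mu$ and a vector $e$ with $\mu e=-\frac d2e$. Let $X$ be one of the vector fields $\p_s$, $s\p_s$ on $(\C,0)$. Let $C(s)$ and $U(s)$ be holomorphic families of self-adjoint operators such that
\begin{equation}\label{E:type}
[C,U]=0,\qquad XU=C+[C,\mu],
\end{equation}
and such that $e$ is a cyclic vector for $C(0)$.

If $X=\p_s$, there are a germ of a Frobenius manifold $M$ of charge $d$, an embedding $\iota:(\C,0)\to M$ and a flat trivialization of $\iota^*TM$ with fibre $V$ in which the metric, the unit, $\frac{2-d}{2}-\nabla E$, $(\iota_*X)\circ$ and $E\circ$ become $\eta$, $e$, $\mu$, $C$ and $U$.

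If $X=s\p_s$, the same holds with $TM$ replaced by the logarithmic tangent bundle of a smooth divisor $D$ which meets $\iota$ transversally at $s=0$. On this bundle the multiplication is holomorphic, the metric is holomorphic and nondegenerate, and $\nabla$ has at most a logarithmic pole.
\end{theorem}

\begin{proof}
The first case is contained in \cite[Theorem 4.5]{HM}, the second in \cite[Theorem 1.12 and Proposition 1.5]{Re}.
\end{proof}

From now on let $n\geq3$ and $V=\C[h]/(h^n)$. Let $e=1$, let $\eta(v,v')$ be the coefficient of $h^{n-1}$ in $vv'$, and define $H$ by $Hh^j=(j-\frac{n-1}{2})h^j$. Matrices refer to the basis $1,h,\dots,h^{n-1}$.

\begin{definition}
We denote by $\cA$ the affine space of self-adjoint operators $A$ on $V$ with $Ae=h$ and $Ah^j-h^{j+1}\in\langle1,\dots,h^j\rangle$ for all $j$.
\end{definition}

Write $A=\sum_{k=0}^nA_k$ with $[H,A_k]=(1-k)A_k$. Then $A_0$ is multiplication by $h$, and
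\begin{equation}\label{E:scale}
A(q):=\sum_kq^kA_k=q\cdot q^{-H}Aq^{H}
\end{equation}
lies in $\cA$ again. A general $A\in\cA$ has simple spectrum, since $\cA$ contains the cyclic permutation of the basis. The letter $\delta$ will always denote either $1$ or a number $1-\frac1m$ with an integer $m\geq3$. Let $\Gamma(A,\delta)$ be the monodromy group of
\begin{equation}\label{E:system}
(A-\lambda)\xi'=\Bigl(\delta H+\frac12\Bigr)\xi .
\end{equation}
By \eqref{E:scale} the groups $\Gamma(A(q),\delta)$ for $q\neq0$ are all conjugate.

\begin{proposition}\label{P:family}
Every $A\in\cA$ gives rise to a Frobenius manifold $M(A,\delta)$ of charge $(n-1)\delta$ with the following properties.
\begin{enumerate}
\item It is of conformal type if $\delta<1$ and of quantum type if $\delta=1$.
\item If $\delta=1$ and $A$ has integer entries, it is integral.
\item If $A$ has simple spectrum, it is semisimple and its monodromy group is $\Gamma(A,\delta)$.
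\end{enumerate}
\end{proposition}

\begin{proof}
Put $\mu=\delta H$ and
\begin{align*}
&X=\p_s, && C=A(s^{m-1}), && U=\tfrac sm\,C &&\text{if }\delta=1-\tfrac1m,\\
&X=s\p_s, && C=A(s), && U=C &&\text{if }\delta=1 .
\end{align*}
Since $A_k+[A_k,\mu]=(1+(k-1)\delta)A_k$, the equations \eqref{E:type} hold. The vector $e$ is cyclic for $C(0)=A_0$. So theorem \ref{T:unfold} applies.

(1) If $\delta<1$, then $E(0)=U(0)e=0$, and hence $E=\sum(1-j\delta)t_j\p_j$.

Let $\delta=1$. The residue of $\nabla$ vanishes at the origin and is horizontal along $D$, so it is zero. Therefore the $h^j$ extend to a flat frame $\p_j$ of the logarithmic tangent bundle. The dual frame consists of closed logarithmic forms $\omega_j$. From $\iota_*X=Ce=h$ we get $\iota^*\omega_1=ds/s$ and $\iota^*\omega_j=0$ for $j\neq1$. Hence $\omega_1=dq/q$ and $\omega_j=dt_j$ for coordinates $q$, $t_j$ ($j\neq1$) with $q\circ\iota=s$ and $t_j\circ\iota=0$. Put $q=e^{t_1}$. The Euler field has the required form, because $\nabla_{\p_j}E=(1-j)\p_j$ and $E=\p_1$ along $\iota$.

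The matrices $C_j$ of $\p_j\circ$ are holomorphic in $q,t_2,\dots,t_{n-1}$, and potentiality gives
\begin{equation}\label{E:pot}
\p_jC_1=q\p_qC_j .
\end{equation}
Thus $C_1=A_0$ on all of $\{q=0\}$. As $e$ is cyclic for $A_0$, the multiplication there is that of $V$. Let $k^3F_k$ be the coefficient of $q^k$ in $\eta(\p_1\circ\p_1,\p_1)$. Then the series of definition \ref{D:good}(b) converges and is a potential. Each $F_k$ is quasihomogeneous in variables of negative degree, so it is a polynomial.

(2) Consider the ring of series $\sum c_{k\alpha}q^kt^\alpha/\alpha!$ in $q$ and $t=(t_2,\dots,t_{n-1})$ with $c_{k\alpha}\in\Z$. Suppose that $C_1$ has entries in this ring modulo terms of degree $>l$ in $t$. This is true for $l=0$. The vectors $C_1^ie$ equal $h^i$ at the origin, so they form a basis over the truncated ring. Expanding $h^j=C_je$ in this basis expresses $C_j$ as a polynomial in $C_1$. Hence $C_j$ has the same property, and \eqref{E:pot} gives it for $C_1$ with $l+1$ in place of $l$.

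(3) We may take $B$ convex. At a point $\iota(s)$ with $s\neq0$, the operator $U$ is conjugate to a nonzero multiple of $A$ by a matrix which commutes with $\mu$. So $M$ is semisimple and \eqref{E:second} is equivalent to \eqref{E:system}. Note that $d>1$. The projection $M\setminus\Sigma\to B$ is a fibre bundle over the complement of the hypersurface on which $U$ has a multiple eigenvalue, and it has a continuous section over all of $B$. As $B$ is simply connected, the loops in one fibre of this bundle generate $\pi_1(M\setminus\Sigma)$.
\end{proof}

\subsection{Local monodromy}

A reflection will mean a matrix conjugate to $\mathrm{diag}(-1,1,\dots,1)$. Let $R_\infty$ be the monodromy of \eqref{E:system} along a large circle.

\begin{lemma}\label{L:local}
{\rm(a)} The monodromy of \eqref{E:system} around a simple eigenvalue of $A$ is a reflection.

{\rm(b)} Let $\delta=1$. If $n$ is odd, $-R_\infty$ is a single unipotent Jordan block. If $n$ is even, $R_\infty$ is a single unipotent Jordan block on the quotient by the constant solution $h^{n/2-1}$.
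\end{lemma}

\begin{proof}
(a) Let $\Pi$ be the projection onto the eigenline. The system has a simple pole with residue $-\Pi(\mu+\frac12)$. Since $\Pi$ is self-adjoint and $\mu$ is skew-adjoint, $\tr\Pi\mu=0$. So the residue has rank one and trace $-\frac12$.

(b) By \eqref{E:scale}, the substitution $\xi=\lambda^{-H-1/2}\tilde\xi$ leads to
\[
\lambda\tilde\xi'=\bigl(A(\lambda^{-1})-1\bigr)^{-1}A(\lambda^{-1})\bigl(H+\tfrac12\bigr)\tilde\xi .
\]
At $\lambda=\infty$ the matrix on the right becomes the nilpotent operator
\[
L:h^j\longmapsto-\bigl(j+1-\tfrac n2\bigr)(h^{j+1}+h^{j+2}+\cdots).
\]
Hence $R_\infty$ is conjugate to $(-1)^ne^{2\pi iL}$. For odd $n$ no factor $j+1-\frac n2$ vanishes, so $L$ is a single Jordan block. For even $n$ the same reasoning applies to the quotient system by $h^{n/2-1}$.
\end{proof}

\subsection{The three-dimensional case}

For $n=3$ the elements of $\cA$ and their characteristic polynomials are
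\[
A=\begin{pmatrix}0&b&c\\1&a&b\\0&1&0\end{pmatrix},\qquad P(\lambda)=\lambda^3-a\lambda^2-2b\lambda-c .
\]
Every monic cubic occurs exactly once.

\begin{lemma}\label{L:lame}
Let $n=3$, $\epsilon=\delta-\frac12$ and $Q=\frac\epsilon4\bigl((1-\epsilon)\lambda+\epsilon a\bigr)$. Then \eqref{E:system} is equivalent to the symmetric square of
\begin{equation}\label{E:lame}
Pw''+\tfrac12P'w'+Qw=0 .
\end{equation}
If $P=(\lambda-u)^2(\lambda-v)$ with $u\neq v$, the exponents of \eqref{E:lame} at $u$ are $\pm\nu$, where $\nu^2=Q(u)/(v-u)$.
\end{lemma}

\begin{proof}
For a solution $\xi=(\xi_0,\xi_1,\xi_2)$ put $p=(\xi_1-\lambda\xi_2)/\epsilon$. The last row of \eqref{E:system} gives $\xi_2=p'$, so $\xi_1=\lambda p'+\epsilon p$. The second and the first row then give
\begin{align*}
\xi_0'&=(\lambda^2-a\lambda-b)p''+\bigl((\tfrac32+\epsilon)\lambda-(1+\epsilon)a\bigr)p'+\tfrac\epsilon2p,\\
\epsilon\xi_0&=Pp''+\bigl((\tfrac32+\epsilon)\lambda^2-(1+\epsilon)(a\lambda+b)\bigr)p'+\tfrac\epsilon2\lambda p .
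\end{align*}
In particular $p$ determines $\xi$. Comparing the two lines we find
\[
Pp'''+\tfrac32P'p''+\bigl(\tfrac12P''+4Q\bigr)p'+2Q'p=0 .
\]
In a variable $\zeta$ with $d\zeta=d\lambda/\sqrt P$ this is $p_{\zeta\zeta\zeta}+4Qp_\zeta+2Q_\zeta p=0$. It is the symmetric square of $w_{\zeta\zeta}+Qw=0$, which is \eqref{E:lame}. The indicial equation at a double root is $(u-v)\nu^2+Q(u)=0$.
\end{proof}

\subsection{The main theorem}

\begin{theorem}\label{T:main}
Let $n\geq3$.

{\rm(a)} For every $\delta$ there are uncountably many semisimple Frobenius manifolds $M(A,\delta)$ whose monodromy groups are not discrete and pairwise not conjugate.

{\rm(b)} There is an open subset of $\cA$, containing integer matrices, on which $M(A,1)$ is semisimple and its monodromy group is not discrete.

In particular Dubrovin's conjecture fails in dimension $n$ for solutions of conformal type and for integral solutions of quantum type.
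\end{theorem}

We use the theorem of Zassenhaus \cite[Theorem 8.16]{Ra}: the identity of $GL_n(\C)$ has an open neighbourhood $\Omega$ such that $\Gamma\cap\Omega$ lies in a connected nilpotent Lie subgroup for every discrete subgroup $\Gamma$. By Lie's theorem the commutator of two elements of $\Gamma\cap\Omega$ is then unipotent.

The proof has three parts. In (A) we compute the monodromy at a double eigenvalue. In (B) we separate the two eigenvalues and obtain rotations of infinite order. In (C) we show that for $\delta=1$ non-discreteness survives a perturbation of $A$.

\begin{proof}
\textbf{(A)} For real $v>1$ we define a real matrix $A^v\in\cA$ which has $1$ as an eigenvalue of multiplicity two. Let $\chi(v)$ be the trace of the monodromy of \eqref{E:system} around $\lambda=1$.

For $n=3$ take $P=(\lambda-1)^2(\lambda-v)$. Lemma \ref{L:lame} gives
\[
\chi(v)=1+2\cos4\pi\nu,\qquad \nu^2=\frac{\epsilon(1+\epsilon+\epsilon v)}{4(v-1)}>0 .
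\]
For $n\geq4$ let $A^v$ agree with $A_0$ except in the upper left and lower right $2\times2$ corners, where we put
\[
\begin{pmatrix}0&-v\\1&1+v\end{pmatrix}\quad\text{and}\quad\begin{pmatrix}1+v&-v\\1&0\end{pmatrix}.
\]
Then \eqref{E:system} is block triangular, and the middle block, of size $n-4$, is regular at $\lambda=1$. Each corner has a simple pole there with residue $-\Pi(\mu+\frac12)$, where $\Pi$ is the projection onto its eigenline. The diagonal of $\Pi$ is $(\frac{v}{v-1},\frac1{1-v})$ in the first corner and the reverse in the second. Hence $\tr\Pi\mu=\pm\nu$ and
\[
\chi(v)=n-2-2\cos2\pi\nu,\qquad \nu=\delta\Bigl(\frac1{1-v}-\frac{n-1}2\Bigr).
\]
In both cases $\chi$ is a nonconstant analytic function with values in $[n-4,n]$.

\smallskip
\textbf{(B)} Fix $v$ with $n-4<\chi(v)<n$ and a small circle with centre $1$. For $A$ near $A^v$ the circle encloses two eigenvalues. Let $g(A)$ be the monodromy along it. The function $\tr g(A)$ is holomorphic, and it is not constant by (A).

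If $A$ has simple spectrum, then $g=R_1R_2$ is a product of two reflections by lemma \ref{L:local}. Thus $\det g=1$, the rank of $g-1$ is at most two, and $g$ is conjugate to $g^{-1}$. If $A$ is also real, complex conjugation reverses the circle, so $\tr g$ is real.

Near $A^v$ choose a ball of real matrices with simple spectrum on which $n-4<\tr g<n$. By the identity theorem $\tr g$ is not constant on this ball, so its values fill an interval. Write $\tr g=n-2+2\cos\psi$ with $0<\psi<\pi$. Then $g$ is conjugate to $\mathrm{diag}(e^{i\psi},e^{-i\psi},1,\dots,1)$. If $\psi/\pi$ is irrational, the powers of $g$ are dense in a circle, and $\Gamma(A,\delta)$ is not discrete. There are uncountably many such $\psi$, while each group has only countably many traces. With proposition \ref{P:family} this proves (a).

\smallskip
\textbf{(C)} Let $\delta=1$ and fix a real $A$ as in (B) with $\psi/\pi$ irrational. Let $G$ be the identity component of the closure of $\Gamma=\Gamma(A,1)$. It is a real Lie group which contains $g$ and is normalized by $\Gamma$.

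We claim that $G$ is not solvable. Assume that it is, and let $V'$ be an irreducible subquotient of the representation of $\Gamma$ on which $g$ has the eigenvalue $e^{i\psi}$. By Lie's theorem $G$ has a weight vector in $V'$. Hence $V'$ is the direct sum of the weight spaces of $G$, and $\Gamma$ permutes them. A positive power of $R_\infty^2$ preserves each of them. By lemma \ref{L:local}(b) this power is a single Jordan block on $V'$, so there is only one weight space. Thus $g$ is a scalar on $V'$. Since $e^{i\psi}$ is a simple eigenvalue, $\dim V'=1$. But then $g=R_1R_2$ acts on $V'$ by $\pm1$, a contradiction.

So the Lie algebra of $G$ contains $\mathfrak{sl}_2(\mathbb{R})$ or $\mathfrak{su}_2$. In particular it contains matrices $Y_1,Y_2$ such that $[Y_1,Y_2]$ is not nilpotent. For small real $s\neq0$ the elements $e^{sY_1}$ and $e^{sY_2}$ lie in $\Omega$, and their commutator $1+s^2[Y_1,Y_2]+O(s^3)$ is not unipotent. These are open conditions, so two elements of $\Gamma$ satisfy them as well. For the same reason, so do the monodromies along the same two loops for every $A'\in\cA$ near $A$. By the theorem of Zassenhaus $\Gamma(A',1)$ is not discrete.

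The matrices $A'(q)$, with $A'$ near $A$ and $q\neq0$, form the required open set. It contains an integer matrix: take $A'$ rational and let $q$ be a common denominator of its entries.
\end{proof}

\section{Monodromy groups in dimension three}

In this section and the next, $n=3$ and $\delta=1$. We identify the solutions of quantum type with Lam\'e equations and use this to determine their monodromy groups (theorem \ref{T:real}).

\subsection{WDVV and the Lam\'e equation}

By homogeneity a solution of quantum type has the form
\begin{equation}\label{E:F}
F=\frac12t_0^2t_2+\frac12t_0t_1^2+\sum_{k\geq1}N_k\,e^{kt_1}\frac{t_2^{k-1}}{(k-1)!} .
\end{equation}
Associativity is the single equation $F_{222}=F_{112}^2-F_{111}F_{122}$, where subscripts denote derivatives. It puts no condition on $N=(N_1,N_2,N_3)$, and for $k\geq4$ it says
\begin{equation}\label{E:rec}
N_k=\sum_{i+j=k}N_iN_j\left(i^2j^2\binom{k-4}{i-2}-i^3j\binom{k-4}{i-1}\right).
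\end{equation}
For $N_1=N_2=0$ this is Kontsevich's recursion for $\mathbb{P}^2$, up to a rescaling. Computing $\p_1\circ$ at $t_2=0$ shows that \eqref{E:F} is the potential of $M(A,1)$ with $(a,b,c)=(N_1,4N_2,3N_3)$. Thus
\[
P=\lambda^3-N_1\lambda^2-8N_2\lambda-3N_3,\qquad Q=\frac{\lambda+N_1}{16}.
\]

Suppose that $P$ has simple roots. Then $d\zeta=d\lambda/\sqrt P$ is solved by $\lambda=4\wp(\zeta)+N_1/3$, with $\wp$ the Weierstrass function of a lattice $\Lambda$. Equation \eqref{E:lame} becomes
\begin{equation}\label{E:wp}
w_{\zeta\zeta}+\bigl(\tfrac14\wp(\zeta)+\beta\bigr)w=0,\qquad \beta=\frac{N_1}{12}.
\end{equation}
Every pair $(\Lambda,\beta)$ occurs: take $P=\prod(\lambda-4e_i-4\beta)$, where the $e_i$ are the values of $\wp$ at the half-periods.

We identify $PSL_2(\C)$ with $SO_3(\C)$ by $\Sym^2$. The reflections in $O_3(\C)$ are then the elements $-\Sym^2\rho$ with $\rho\in SL_2(\C)$ of trace zero.

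\subsection{The realization theorem}

\begin{theorem}\label{T:real}
For a subgroup $W\subset O_3(\C)$ the following are equivalent.
\begin{enumerate}
\item $W$ is conjugate to the monodromy group of a solution \eqref{E:F} for which $P$ has simple roots.
\item $W$ is generated by three reflections $R_1,R_2,R_3$ such that $-R_1R_2R_3$ is unipotent and different from $1$.
\end{enumerate}
\end{theorem}

\begin{proof}
Proposition \ref{P:family} and lemma \ref{L:local} show that (1) implies (2). Assume (2).

\smallskip
\textbf{(A)} Write $R_i=-\Sym^2\rho_i$, so that $\rho_i^2=-1$ and $\rho_1\rho_2\rho_3$ is parabolic. Put $X=\rho_1\rho_2$ and $Y=\rho_2\rho_3$. Then
\[
XYX^{-1}Y^{-1}=-(\rho_1\rho_3\rho_2)^2
\]
is conjugate to $-(\rho_1\rho_2\rho_3)^{-2}$. It has trace $-2$ and is not $-1$. So the pair $X,Y$ is irreducible, and by Fricke's identity the traces $x,y,z$ of $X,Y,XY$ satisfy
\begin{equation}\label{E:markov}
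x^2+y^2+z^2=xyz .
\end{equation}
They do not all lie in $[-2,2]$. Otherwise $xyz\leq x^2+y^2$, which forces $x=y=z=0$ and makes the commutator $-1$. After a cyclic permutation of the $R_i$ we may therefore assume $x=\sigma+\sigma^{-1}$ with $|\sigma|>1$. Now \eqref{E:markov} reads
\[
(z-\sigma y)(z-\sigma^{-1}y)=-x^2 .
\]
Hence, for this fixed $x$, the number $f_0=z-\sigma^{-1}y$ is nonzero and determines $(y,z)$.

\smallskip
\textbf{(B)} Consider \eqref{E:wp} for $\Lambda=\Z+\tau\Z$ and put $q=e^{2\pi i\tau}$. On the line $\im\zeta=1$ the function $\wp$ depends holomorphically on $q$ near $0$, and it equals $\pi^2/\sin^2\pi\zeta-\pi^2/3$ at $q=0$. So the trace of the monodromy for $\zeta\mapsto\zeta+1$ is holomorphic in $(\beta,q)$. At $q=0$ it equals $2\cos\sqrt{\beta-\pi^2/12}$, as one sees by moving the line towards $\im\zeta=\infty$. Since $x\neq\pm2$, the implicit function theorem provides a holomorphic function $\beta(q)$ near $q=0$ for which this trace is $x$. We obtain a family of equations \eqref{E:wp} over a half-plane $\im\tau>r$, and the equations for $\tau$ and $\tau+1$ coincide.

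Let $X_\tau,Y_\tau\in SL_2(\C)$ be the monodromies along the segments from $\zeta_0=(1+\tau)/2$ to $\zeta_0+1$ and to $\zeta_0+\tau$. These two loops generate the fundamental group of the punctured torus. Their commutator encircles the puncture, where both exponents are $\frac12$, so it has trace $-2$. We have $\tr X_\tau=x$, and we put $y(\tau)=\tr Y_\tau$. The loops which give $X_\tau^{\pm1}Y_\tau$ are freely homotopic to straight loops in the directions $\tau\pm1$. Hence
\[
\tr X_\tau^{\pm1}Y_\tau=y(\tau\pm1),\qquad y(\tau+1)+y(\tau-1)=x\,y(\tau).
\]
It follows that the holomorphic function $f(\tau)=y(\tau+1)-\sigma^{-1}y(\tau)$ satisfies
\[
f(\tau+1)=\sigma f(\tau).
\]
It has no zeros, because $(x,y(\tau),y(\tau+1))$ solves \eqref{E:markov}.

\smallskip
\textbf{(C)} We claim that $f$ takes the value $f_0$. If not, it maps the half-plane to $\C\setminus\{0,f_0\}$ and does not increase hyperbolic distances. Since $|\sigma|>1$, every horizontal line contains a point $\tau$ with $|f(\tau)|=2|f_0|$. Then $f(\tau)$ and $f(\tau+1)$ lie on two fixed disjoint circles in $\C\setminus\{0,f_0\}$, so their distance is bounded below. But the distance from $\tau$ to $\tau+1$ tends to zero as $\im\tau\to\infty$. This proves the claim.

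Choose $\tau$ with $f(\tau)=f_0$. The irreducible pairs $(X_\tau,Y_\tau)$ and $(X,Y)$ have the same three traces, so they are conjugate, and we may assume that they are equal. The monodromy group of \eqref{E:lame} is generated by $X_\tau$, $Y_\tau$ and the involution $J$ induced by $\zeta\mapsto2\zeta_0-\zeta$, which has determinant $-1$. Both $J$ and $\rho_2$ conjugate $X$ and $Y$ to their inverses. By Schur's lemma $J=\pm i\rho_2$. The symmetric squares of $X$, $Y$ and $J$ are therefore $R_1R_2$, $R_2R_3$ and $R_2$, and these generate $W$. Lemma \ref{L:lame} and proposition \ref{P:family} now give (1).
\end{proof}

Condition (2) records only the local monodromies of \eqref{E:system}. So in dimension three a convergent expansion of Gromov--Witten type imposes no global condition on the monodromy group.

\section{Integral and positive coefficients}

In this section we give a test for non-discreteness in terms of one trace (lemma \ref{L:test}). It yields an explicit integral counterexample. We then combine it with an asymptotic analysis of \eqref{E:rec} to obtain counterexamples with positive coefficients (theorem \ref{T:pos}).

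\subsection{An explicit example}

Shimizu's lemma \cite{Sh} states that if a discrete subgroup of $PSL_2(\C)$ contains $K=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$, then the lower left entry of each of its elements is zero or has modulus at least one.

\begin{lemma}\label{L:test}
Let $P$ have simple roots, and let $2\cos\vartheta$ be the trace of the monodromy of \eqref{E:lame} along a simple loop around two of them. If $\sin\vartheta\neq0$ and
\begin{equation}\label{E:test}
0<|2\cot\vartheta\,\sin k\vartheta|<1
\end{equation}
for some integer $k$, then the monodromy group of \eqref{E:F} is not discrete.
\end{lemma}

\begin{proof}
We can choose generators $R_i=-\Sym^2\rho_i$ and a basis such that the monodromy along the loop is $X=\pm\rho_1\rho_2$ and such that $\rho_1\rho_2\rho_3=\pm K$. Then $X^{-1}K=\pm\rho_3$ has trace zero. This says that the lower left entry of $X$ is $\tr X=2\cos\vartheta$. By the Cayley--Hamilton theorem the lower left entry of $X^k$ is $2\cot\vartheta\sin k\vartheta$. So the image of the monodromy group in $O_3(\C)/\{\pm1\}=PSL_2(\C)$ is not discrete, and neither is the group itself.
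\end{proof}

\begin{proposition}\label{P:example}
The solution \eqref{E:F} with $N=(7,1,0)$ is semisimple, its coefficients $N_k=7,1,0,16,-448,\dots$ are integers, and its monodromy group is not discrete.
\end{proposition}

\begin{proof}
Integrality follows from \eqref{E:rec}. We have $P=\lambda(\lambda+1)(\lambda-8)$. A loop around $[-1,0]$ corresponds to one period of the real Hill equation $w_{\zeta\zeta}+Qw=0$, during which $\lambda$ runs through $[-1,0]$ and back. There $\frac6{16}\leq Q\leq\frac7{16}$, and the period satisfies
\[
\frac{2\pi}{3}\leq2\int_{-1}^0\frac{d\lambda}{\sqrt{-\lambda(\lambda+1)}\sqrt{8-\lambda}}\leq\frac{2\pi}{\sqrt8}.
\]
Let $\vartheta$ be $\pi$ times the mean number of zeros of a real solution per period. Sturm's comparison theorem gives
\[
\frac\pi3<\frac\pi2\sqrt{\frac23}\leq\vartheta\leq\frac\pi2\sqrt{\frac78}<\frac\pi2 .
\]
As $\vartheta$ is not a multiple of $\pi$, Floquet theory shows that the monodromy has trace $2\cos\vartheta$. This lies in $(0,1)$, so \eqref{E:test} holds with $k=1$.
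\end{proof}

\subsection{Positivity}

\begin{theorem}\label{T:pos}
For all real $N$ sufficiently close to $N^0=(2,\frac78,\frac43)$, every coefficient $N_k$ of \eqref{E:F} is positive. If in addition $P$ has simple roots, the monodromy group is not discrete. Consequently there are semisimple solutions of quantum type with non-discrete monodromy group for which all $N_k$ are positive integers.
\end{theorem}

In (A) we pass to an ordinary differential equation, and in (B) we solve it for $N=N^0$. In (C) we continue the nearby solutions through their first branch point. In (D) we read off the sign of the coefficients.

\begin{proof}
\textbf{(A)} Put $n_k=N_k/(k-1)!$ and $\phi_j(z)=\sum_kk^jn_kz^k$. Symmetrizing \eqref{E:rec} gives
\[
(k-1)(k-2)(k-3)\,n_k=\sum_{i+j=k}ij\Bigl(\frac{ijk}2+3ij-k^2\Bigr)n_in_j .
\]
For $k\geq4$ the bracket has modulus at most $2ijk$, because $k\leq2ij$. So $m_k=k^3|n_k|$ satisfies $m_k\leq43\sum_{i+j=k}m_im_j$. Comparison with the Catalan numbers shows that the $\phi_j$ converge near $z=0$, uniformly for $N$ in bounded sets. With $z=t_2e^{t_1}$ the associativity equation becomes
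\begin{equation}\label{E:ode}
\Delta\,\phi_3=S,\qquad \Delta=1+2\phi_1-\phi_2,\qquad S=\phi_2^2+6\phi_2-11\phi_1+6\phi_0 .
\end{equation}
We will also use
\begin{equation}\label{E:res}
k^3n_k=\Res_{z=0}\;z^{-k}\,d\phi_2 .
\end{equation}

\smallskip
\textbf{(B)} Let $z=Te^{-T}$, so that $z\frac{d}{dz}=\frac{T}{1-T}\frac{d}{dT}$. This operator maps each of the functions
\begin{align*}
\phi_0&=2T-\tfrac98T^2-\tfrac1{12}T^3+\tfrac18T^4, &
\phi_1&=2T-\tfrac14T^2-\tfrac12T^3,\\
\phi_2&=2T+\tfrac32T^2, &
\phi_3&=\frac{T(2+3T)}{1-T}
\end{align*}
to the next. They solve \eqref{E:ode}, since
\[
\Delta=(1-T)(1+3T+T^2),\qquad S=T(2+3T)(1+3T+T^2).
\]
Formula \eqref{E:res} gives
\begin{equation}\label{E:N0}
N_k=(5k-3)\,k^{k-5}>0 .
\end{equation}
So this is the solution with $N=N^0$.

Here $P=(\lambda+1)^2(\lambda-4)$. By lemma \ref{L:lame} the monodromy of \eqref{E:lame} along a small circle around $-1$ has trace $2\cos\vartheta$ with $\vartheta=\pi/(2\sqrt5)$. As $\vartheta/\pi$ is irrational, \eqref{E:test} holds for some $k$. The trace depends continuously on $N$, so \eqref{E:test} still holds near $N^0$. Lemma \ref{L:test} proves the second assertion.

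\smallskip
\textbf{(C)} Put $r(T)=T(1+3T+T^2)$. For $N$ near $N^0$ define a germ $z=z_N(T)=T+O(T^2)$ by
\[
\frac{dz}{z\,\Delta(z)}=\frac{dT}{r(T)} .
\]
Both sides have a simple pole with residue one at the origin, so $z_N$ exists and depends holomorphically on $N$. For $N=N^0$ it is $Te^{-T}$. As functions of $T$ we have
\[
r(T)\,\frac{d}{dT}(z,\phi_0,\phi_1,\phi_2)=(\Delta z,\ \Delta\phi_1,\ \Delta\phi_2,\ S).
\]
The right side is polynomial in the unknowns, and $T=0$ is the only zero of $r$ in the disc $\mathbb{D}=\{|T-\frac13|\leq\frac7{10}\}$. For $N=N^0$ the solution is entire. Continue the solutions from a small circle around $0$ along the rays from $0$. By holomorphic dependence on initial values, the solution extends to a neighbourhood of $\mathbb{D}$ for all $N$ near $N^0$, and it depends holomorphically on $N$.

In particular $z_N$ has no zero in $\mathbb{D}$ other than $0$. For real $N$ it has a real nondegenerate critical point $T_N$ near $1$, and $z_N(T_N)>0$.

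\smallskip
\textbf{(D)} Let $N$ be real. We compute \eqref{E:res} on the circle $T=T_N(\frac13+\frac23e^{i\psi})$, $|\psi|\leq\pi$. This gives
\[
k^3n_k=z_N(T_N)^{-k}\int_{-\pi}^{\pi}\alpha_N(\psi)\,e^{-k\ell_N(\psi)}\,d\psi ,
\]
where
\[
\alpha_N=\frac1{2\pi i}\frac{d\phi_2}{d\psi},\qquad \ell_N=\log\frac{z_N(T)}{z_N(T_N)} .
\]
We have $\ell_N(0)=\ell_N'(0)=0$. The numbers $\ell_N''(0)$ and $\alpha_N(0)$ are real, and for $N=N^0$ they equal $\frac49$ and $\frac5{3\pi}$. For $N=N^0$ and $u=\re T\in[-\frac13,1]$ we have
\[
\re\ell_{N^0}=\frac12\log\frac{1+2u}{3}+1-u .
\]
This function of $u$ is concave, vanishes at $u=1$, and equals $\frac43-\log3>0$ at $u=-\frac13$. So it is at least a positive multiple of $1-u$, and $\re\ell_{N^0}\geq2c_0\psi^2$ for some $c_0>0$. Since $\ell_N\to\ell_{N^0}$ in the $C^2$ topology, $\re\ell_N\geq c_0\psi^2$ for $N$ near $N^0$. Laplace's method now yields
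\[
k^3n_k=z_N(T_N)^{-k}\,k^{-1/2}\left(\alpha_N(0)\sqrt{\frac{2\pi}{\ell_N''(0)}}+O(k^{-1/2})\right),
\]
uniformly in $N$. Hence there is a $k_0$ such that $N_k>0$ for all $k\geq k_0$ and all real $N$ near $N^0$. The finitely many remaining $N_k$ are positive near $N^0$ by \eqref{E:N0}. This proves the first assertion.

Finally choose a rational $N$ near $N^0$ for which $P$ has simple roots, and let $q>0$ be a common denominator of $N_1,N_2,N_3$. The translation $t_1\mapsto t_1+\log q$ replaces $N_k$ by $q^kN_k$ and does not change the monodromy group. By \eqref{E:rec} all the new coefficients are integers.
\end{proof}

\begin{remark}
The solutions of quantum type are also not isolated. For small $N$ the series $\phi_j$ converge at $z=1$, and the differential at the origin of the map $(n_1,n_2,n_3)\mapsto(\phi_0(1),\phi_1(1),\phi_2(1))$ is a Vandermonde matrix. Hence every solution of \eqref{E:ode} with small initial values at $z=1$ is of quantum type. These solutions fill an open subset of the space of all solutions of the WDVV equations with this Euler field.
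\end{remark}

\end{document}
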